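# Sharp Arithmetic Mobility Edges in Two- and Higher-Dimensional non-Hermitian Quasicrystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Few models beyond one dimension allow a mobility edge (ME) to be located exactly. For the square lattice with the parity-time ($\mathcal{PT}$) symmetric potential $\lambda e^{2\pi i\alpha\cdot n}$, Xu, Xia and Chen gave the ME as $G(E)=\ln\lambda$, where $G$ is the logarithmic potential of the free density of states. We determine the MEs of this model rigorously for every incommensurate frequency vector. The two sides of the edge turn out to obey different arithmetic laws. In every dimension $d\ge2$, extended states end at $G(E)=\ln\lambda+\beta_{\rm sim}$, where $\beta_{\rm sim}$ measures simultaneous rational approximation of $\alpha$. Localized states obey a necessary and sufficient condition on the linear forms $n\cdot\alpha$. In two dimensions we evaluate this condition in closed form, which gives the exact localization length and a second ME in the complex plane. The localization transition coincides with the $\mathcal{PT}$-breaking and topological transitions if and only if these linear forms are not exponentially small.

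## I. Introduction

Disorder can stop the propagation of waves [1]. When it does so in only part of the spectrum, a mobility edge (ME) separates extended from localized states. For random potentials MEs are expected in three dimensions [2], where exact solutions are out of reach.

Quasiperiodic lattices offer solvable alternatives, such as the Aubry–André chain [3] and its relatives with exact MEs [4]. Their transitions depend on how well the frequency is approximated by rationals, and in one dimension (1D) this dependence is known sharply [5,6]. In higher dimensions there are solvable models [7,8], localization theorems for badly approximable frequencies [7], and theorems excluding eigenvalues for extremely well approximable ones [9]. We know of no sharp arithmetic threshold between these regimes.

The non-Hermitian model studied here is due to Sarnak [10], who solved it for Diophantine frequencies. Boca [11] found the spectrum as a set for all incommensurate frequencies, and Wang, You and Zhou [12] extended this to general hopping. That set does not depend on the frequency, and it does not determine the nature of the states. Borisov and Fedotov [13] analyzed the point spectrum in 1D. Xu, Xia and Chen [14] applied Sarnak's method in two dimensions (2D), asking only that the two frequencies and their ratio be irrational. They obtained the ME $G(E)=\ln\lambda$, with critical couplings $1$ and $3.2098$. They also found that localization, $\mathcal{PT}$ breaking and a change of winding number set in together.

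In this work we find the MEs with no Diophantine assumption. We show exactly when the phase diagram of Ref. [14] is correct, and what replaces it otherwise. The main text states the results, and the Appendix proves them.

## II. Model and Hamiltonian

On the infinite lattice $\mathbb Z^d$, $d\ge2$, let

$$
(H\psi)_n=-\sum_{|e|=1}\psi_{n+e}+\Lambda e^{i\omega\cdot n}\psi_n,\qquad \Lambda=\lambda e^{i\phi},\quad \omega=2\pi\alpha. \tag{1}
$$

Here $\lambda>0$, the phase $\phi$ is arbitrary, and $1,\alpha_1,\dots,\alpha_d$ are rationally independent. The model of Ref. [14] has $d=2$ and $\phi=0$.

With $f(\theta)=\sum_n\psi_ne^{in\cdot\theta}$, the equation $H\psi=z\psi$ becomes

$$
g_z(\theta)f(\theta)=\Lambda f(\theta+\omega),\qquad g_z(\theta)=z+2\sum_j\cos\theta_j. \tag{2}
$$

Let $\langle\cdot\rangle$ denote the average over the torus $\mathbb T^d$, and put $G(z)=\langle\ln|g_z|\rangle$. The spectrum is [11,12]

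$$
\Gamma_\lambda\cup\{E\in[-2d,2d]:G(E)\ge\ln\lambda\},\qquad \Gamma_\lambda=\{z\notin[-2d,2d]:G(z)=\ln\lambda\}. \tag{3}
$$

Let $\zeta(x)$ be the root of $\zeta+1/\zeta=x$ with $|\zeta|\le1$. In 2D, Jensen's formula gives

$$
G(z)=-\frac1{2\pi}\int_{-\pi}^{\pi}\ln|\zeta(z-2\cos\theta)|\,d\theta.
$$

Thus $G$ is continuous, even, and positive except at $z=0$. On $[0,4]$ it increases strictly from $0$ to $G(4)\approx1.1662$.

A *localized state* is an $\ell^2$ eigenfunction. An *extended state* is a nonzero almost periodic solution of $H\psi=z\psi$.

Write $\|\cdot\|$ for the distance to the nearest integer, or integer vector in the maximum norm, and $|n|$ for the Euclidean length. Define

$$
\beta_{\rm sim}=\limsup_{q\to\infty}\frac{-\ln\|q\alpha\|}{q},\qquad
\beta_{\rm lin}=\limsup_{|n|\to\infty}\frac{-\ln\|n\cdot\alpha\|}{|n|}. \tag{4}
$$

Both exponents vanish for almost every $\alpha$ and for algebraic $\alpha$. Both are infinite on a dense $G_\delta$ set. They are equal in 1D, but for $d\ge2$

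$$
\beta_{\rm sim}>0\ \Longrightarrow\ \beta_{\rm lin}=\infty. \tag{5}
$$

To see this, let $p$ be the integer vector nearest to $q\alpha$. By the pigeonhole principle, some $n\neq0$ with $|n|\le\sqrt{2q}$ has $n\cdot p\equiv0\pmod q$. This $n$ satisfies $\|n\cdot\alpha\|\le2\|q\alpha\|$.

## III. Localization transitions and exact MEs

We begin with the extended side. Put $P_l(k)=\prod_{j=1}^{l}g_z(k+j\omega)$.

**Theorem 1.** *Let $d\ge2$, and let $\alpha$ be any rationally independent vector.*

*(a) If $z\in\mathbb C$ and $G(z)<\ln\lambda+\beta_{\rm sim}$, there is no extended state at $z$.*

*(b) Let $z=E$ be real, with $0<|E|<2d$ and $G(E)>\ln\lambda+\beta_{\rm sim}$. For almost every $k$ on the Fermi surface $g_E(k)=0$, the Bloch wave*

$$
\psi_n=\sum_{l\ge0}c_l\,e^{i(k+l\omega)\cdot n},\qquad c_l=\Lambda^l/P_l(k), \tag{6}
$$

*is an extended state, and $\limsup_l\, l^{-1}\ln|c_l|=\ln\lambda+\beta_{\rm sim}-G(E)$.*

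The exact edge of the extended states is therefore

$$
\boxed{G(E_c)=\ln\lambda+\beta_{\rm sim}.} \tag{7}
$$

In 2D it enters the band at $\lambda=e^{-\beta_{\rm sim}}$ and leaves it at $\lambda=e^{G(4)-\beta_{\rm sim}}$.

We turn to the localized side. For $z\notin[-2d,2d]$ the function $g_z$ has an analytic logarithm on $\mathbb T^d$,

$$
\ln g_z(\theta)=\mathcal G(z)+\sum_{n\ne0}a_z(n)e^{in\cdot\theta},\qquad \operatorname{Re}\mathcal G=G.
$$

Consider the two conditions

$$
e^{\mathcal G(z)}=\Lambda e^{i\omega\cdot\nu}\ \text{ for some }\nu\in\mathbb Z^d, \tag{Q}
$$

$$
\sum_{n\neq0}\frac{|a_z(n)|^2}{\|n\cdot\alpha\|^2}<\infty. \tag{S}
$$

The solutions of (Q) are dense in $\Gamma_\lambda$, because $e^{\mathcal G}$ is an open map and the phases $e^{i\omega\cdot\nu}$ are dense in the circle.

**Theorem 2.** *(a) There is no eigenvalue in $(-2d,2d)$. When $d=2$ there is none at $\pm4$ either.*

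*(b) Let $\beta_{\rm lin}<\infty$ and $z\notin[-2d,2d]$. Then $z$ is an eigenvalue if and only if (Q) and (S) hold. The eigenfunction is unique up to a factor, and is given by*

$$
f=e^{i\nu\cdot\theta+h(\theta)},\qquad h(\theta)=\sum_{n\ne0}\frac{a_z(n)\,e^{in\cdot\theta}}{e^{in\cdot\omega}-1}. \tag{8}
$$

*Its inverse localization length is*

$$
\liminf_{|n|\to\infty}\frac{-\ln|\psi_n|}{|n|}=\gamma(z):=\liminf_{|n|\to\infty}\frac1{|n|}\ln\frac{\|n\cdot\alpha\|}{|a_z(n)|}. \tag{9}
$$

For Diophantine $\alpha$, Eq. (8) is Sarnak's construction. What is new is the necessary and sufficient condition, which also decides the borderline case $\gamma=0$.

In 2D the criterion becomes explicit and the restriction on $\beta_{\rm lin}$ disappears. For a nonzero vector $n\in\mathbb R^2$ let $m=\max|n_j|$ and $r=\min|n_j|/m$. For $\operatorname{Re}z>0$, $z\notin(0,4]$, define

$$
D=\sqrt{r^2z^2+4(1-r^2)^2},\qquad \cosh u=\frac{z^2-4(1-r^2)}{2(z+D)},\qquad e^{v}=\frac z2-\cosh u+r\sinh u, \tag{10}
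$$

with $\operatorname{Re}D>0$ and $\operatorname{Re}u>0$. Set

$$
\tau_z(n)=m\,(\operatorname{Re}u+r\operatorname{Re}v),\qquad \tau_{-z}=\tau_z.
$$

For a unit vector $e$, let $\beta(e)$ be the supremum of the limit points of $-\ln\|n\cdot\alpha\|/|n|$ along sequences with $|n|\to\infty$ and $n/|n|\to e$. Then $\max_e\beta(e)=\beta_{\rm lin}$.

**Theorem 3.** *Let $d=2$, let $\alpha$ be any rationally independent vector, and let $z\notin[-4,4]\cup i\mathbb R$. Then $z$ is an eigenvalue if and only if (Q) holds and*

$$
\sum_{n\ne0}\frac{e^{-2\tau_z(n)}}{|n|^{3}\,\|n\cdot\alpha\|^{2}}<\infty. \tag{11}
$$

*Moreover,*

$$
\boxed{\gamma(z)=\min_{|e|=1}\,[\tau_z(e)-\beta(e)].} \tag{12}
$$

The series (11) converges if $\gamma(z)>0$ and diverges if $\gamma(z)<0$. Hence $\gamma(z)=0$ is the exact edge of the localized states. The imaginary axis, which the theorem omits, contains at most two points of $\Gamma_\lambda$, since $G(i\eta)$ increases strictly with $|\eta|$. Apart from these points, the 2D model has three phase diagrams.

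1. **$\beta_{\rm lin}=0$.** The picture of Ref. [14] holds, and the localization length is $1/\min_e\tau_z(e)$. This case includes the frequencies $((\sqrt5-1)/2,\sqrt3)$ used there.

2. **$0<\beta_{\rm lin}<\infty$.** By Eq. (5) the extended edge does not move. The localized edge, however, leaves the real axis, because $\tau_z(e)\to0$ as $z$ approaches the band (Appendix A3). Arcs of $\Gamma_\lambda$ with no eigenvalues separate the two edges.

3. **$\beta_{\rm lin}=\infty$.** There are no localized states at any coupling. If $\beta_{\rm sim}>0$, the extended edge moves as well. Band energies with $\ln\lambda\le G(E)<\ln\lambda+\beta_{\rm sim}$ then belong to the spectrum but carry neither kind of state.

As an example of case 2, take $\alpha_1$ with $\limsup_q(-\ln\|q\alpha_1\|)/q=\beta\in(0,\infty)$. By the Borel–Cantelli lemma, almost every $\alpha_2$ satisfies $\|n\cdot\alpha\|\ge c|n|^{-3}$ for all $n$ with $n_2\neq0$. Only the directions $(\pm1,0)$ are then resonant. There $r=0$ and $\cosh u=z/2-1$, so the complex ME is an arc of an ellipse,

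$$
|z|+|z-4|=4\cosh\beta,\qquad \operatorname{Re}z>0, \tag{13}
$$

together with its mirror image. Solutions of (Q) are localized outside this curve and are not eigenvalues inside it.

As an example of case 3, put $Q_1=2$ and $Q_{j+1}=2^{\lceil\beta Q_j/\ln2\rceil}Q_j$. Let $\alpha_1$ and $\alpha_2$ be the sums of $1/Q_j$ over odd and even $j$, respectively. The $j$th truncation of $\alpha$ has exact denominator $Q_j$. Its error is asymptotic to $1/Q_{j+1}$ and lies along alternating axes. This gives rational independence and $\beta_{\rm sim}=\beta$, so every shift in Eq. (7) occurs.

## IV. Topological phase transition and $\mathcal{PT}$-symmetry breaking

Let $d=2$. By Eq. (3), the spectrum is real exactly when $\lambda\le\lambda_{\mathcal{PT}}=1$.

The winding number of Ref. [14] is defined on a dual ring of $L$ sites threaded by a flux $\vartheta$. At base energy $z$ the determinant of the ring is $\pm[P_L(k)-\Lambda^Le^{i\vartheta}]$. It winds once if $\lambda^L>|P_L(k)|$, and not at all under the opposite inequality. For almost every $k\in\mathbb T^2$, Birkhoff's theorem gives $L^{-1}\ln|P_L(k)|\to G(z)$. At $z=0$ the winding number therefore jumps at $\lambda_{\rm top}=1$, for every $\alpha$.

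Let $\lambda_{\rm ext}$ be the supremum of the couplings at which almost every band energy has an extended state. Let $\lambda_{\rm loc}$ be the infimum of those at which there is an eigenvalue off the imaginary axis.

**Corollary.** *For every rationally independent $\alpha$,*

$$
e^{-\beta_{\rm sim}}=\lambda_{\rm ext}\le\lambda_{\mathcal{PT}}=\lambda_{\rm top}=1\le\lambda_{\rm loc}.
$$

*All four thresholds coincide if and only if $\beta_{\rm lin}=0$.*

*Proof.* Theorem 1 gives $\lambda_{\rm ext}$. The set $\Gamma_\lambda$ is nonempty exactly when $\lambda>1$, and it shrinks to the origin as $\lambda\downarrow1$.

If $\beta_{\rm lin}=0$, then $\beta_{\rm sim}=0$ and (S) always holds, so all the thresholds equal $1$. Otherwise choose $e$ with $\beta(e)>0$. Near the origin $\tau_z(e)<\beta(e)$, so Theorem 3 gives $\lambda_{\rm loc}>1$. ∎

In the 1D model of Ref. [15] these transitions occur together, and changing the Hamiltonian can separate them [16]. Here the arithmetic of the frequency separates them while leaving the spectrum unchanged.

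## V. Conclusions

We have located both MEs of the 2D quasicrystal (1) for every incommensurate frequency vector. Simultaneous approximation fixes the edge of the extended states, and linear forms fix the edge of the localized states. This distinction has no counterpart in 1D. Neither the spectrum nor the winding number detects it.

Theorem 1 does not decide the threshold energy itself, and its existence part omits $E=0,\pm2d$. On the imaginary axis, and for $d\ge3$, the eigenvalue criterion is proved only for $\beta_{\rm lin}<\infty$ and in the form (S). We make no claim about completeness of the states or about finite samples.

## Appendix

### A1. Extended states: proof of Theorem 1

Write $g=g_z$ and $t_l=l\omega$. Let $|t|$ be the distance from $t\in\mathbb T^d$ to $0$ in the maximum norm, so that $|t_l|=2\pi\|l\alpha\|$.

**Absence.** We use Gordon's argument [17], which Ref. [12] also applies to the dual chain. Unique ergodicity, applied to the continuous functions $\ln\max(|g|,\epsilon)$, gives $\sup|P_l|\le C_\delta e^{l(G+\delta)}$ for every $\delta>0$. Telescoping the product gives

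$$
|P_q(k)-P_q(k-q\omega)|\le C'_\delta\,q\,\|q\alpha\|\,e^{q(G+\delta)}. \tag{a1}
$$

An extended state has a nonzero Fourier–Bohr coefficient at some momentum $k$. Let $c_l$ be its coefficient at $k+l\omega$. Then $g(k+l\omega)c_l=\Lambda c_{l-1}$, and $c_l\to0$ as $|l|\to\infty$ by Bessel's inequality. Iteration yields

$$
P_q(k)\,c_q=\Lambda^qc_0,\qquad P_q(k-q\omega)\,c_0=\Lambda^qc_{-q}.
$$

The left side of (a1) therefore exceeds $\lambda^q$ for all large $q$. This forces $\ln\lambda\le G-\beta_{\rm sim}$ and proves (a).

**Existence.** If $g(k)=0$, the series (6) solves the eigenvalue equation term by term. It suffices to show that, for almost every such $k$,

$$
\liminf_{N\to\infty}N^{-1}\ln|P_N(k)|=G(E)-\beta_{\rm sim}. \tag{a2}
$$

Since $P_q(k-q\omega)=0$, the inequality $\le$ follows from (a1). Birkhoff's theorem does not give the other inequality, because $k$ lies on the singular set of $\ln|g|$. We prove it in four steps.

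*Step 1: small values on the Fermi surface.* Put $x_j=\cos k_j$. Up to a null set, the Fermi surface is covered by countably many small patches $K$ on which $\sin k_j\ne0$ and $x_i+x_j\ne0$ for all $i\neq j$.

The $2d$ functions $\cos k_j,\sin k_j$ are linearly independent on $K$. Indeed, restrict a linear relation to a line $(x_i+s,x_j-s)$ with the other coordinates fixed. The square roots representing $\sin k_i$ and $\sin k_j$ have distinct branch points in $s$, so their coefficients vanish. What remains is a linear form in $x$ that vanishes on an open part of the hyperplane $\sum x_j=-E/2\neq0$. This form is zero.

On $K$ we have $g(k+t)=2\operatorname{Re}\sum_j(e^{it_j}-1)e^{ik_j}$, so $\sup_K|g(\cdot+t)|\ge c|t|$. The members $F$ of a finite-dimensional space of real-analytic functions locally satisfy a uniform bound $\operatorname{mes}\{|F|<\rho\}\le C(\rho/\sup|F|)^\kappa$ with $\kappa>0$ [18, Prop. 3.4]. Hence

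$$
\operatorname{mes}\{k\in K:|g(k+t)|<\rho\}\le C(\rho/|t|)^\kappa. \tag{a3}
$$

*Step 2: a maximal inequality.* Fix $b\in(0,1)$ and a small $\rho$. Call $l$ *bad* if $|g(k+t_l)|<\rho$ and $|t_l|\ge\rho^{1-b}$. Let

$$
M(k,\rho)=\sup_N N^{-1}\#\{1\le l\le N: l\text{ is bad}\}.
$$

Choose $l_1=1<l_2<\cdots$ greedily: $l_{i+1}$ is the first index whose point $t_l$ is at distance at least $\rho$ from $t_{l_1},\dots,t_{l_i}$. The process stops after at most $C\rho^{-d}$ steps. If $s$ of the chosen indices are at most $N$, the $\rho$-balls around their points cover $t_1,\dots,t_N$.

Any $\rho$-ball contains at most $CN/s$ of the points $t_1,\dots,t_N$. To see this, let $\mathcal B$ be the set of their indices. The sums $l_i+l$ with $i\le s$ and $l\in\mathcal B$ are at most $2N$. A given value of the sum confines $t_{l_i}$ to one $\rho$-ball, so by separation it arises at most $C_d$ times. Thus $s\,\#\mathcal B\le2C_dN$.

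If the $i$th ball contains a bad point, then $|g(k+t_{l_i})|<(2d+1)\rho$ and $|t_{l_i}|\ge\rho^{1-b}/2$. Let $\chi_i(k)$ be the indicator of these two inequalities. Then

$$
M(k,\rho)\le\sup_s\frac Cs\sum_{i\le s}\chi_i\le C\sum_i\frac{\chi_i}{i}.
$$

By (a3), $\int_KM(k,\rho)\,dk\le C\rho^{b\kappa}\ln(1/\rho)$. Consequently

$$
\sum_{p\ge1}M(k,e^{-p})<\infty\quad\text{for almost every }k. \tag{a4}
$$

*Step 3: close returns.* Let $\mathcal N(\rho)=\{1\le l\le N:|t_l|<\rho\}$. Let $q=q(N)$ minimize $|t_l|$ over $1\le l\le N$. We claim that

$$
\#\mathcal N(\rho)\le2N\rho+\frac Nq\,\mathbf 1[\rho>|t_q|]. \tag{a5}
$$

Let $p_l$ be the integer vector nearest to $l\alpha$. If all the vectors $(l,p_l)$ with $l\in\mathcal N$ are proportional, they are multiples of $(q,p_q)$, and (a5) follows.

Otherwise there is a coordinate $j$ for which the origin and the points $(l,\,l\alpha_j-p_{l,j})$, $l\in\mathcal N$, are not collinear. These points belong to a planar lattice of covolume one. Their convex hull has area $A$ with $1/2\le A\le N\rho/\pi$. Pick's theorem gives $\#\mathcal N\le2A+1\le4A$, which proves (a5).

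*Step 4: summation.* Let $\epsilon=e^{-p_0}$ with $p_0$ a large integer. Then

$$
\ln^+(\epsilon/|g|)\le\sum_{p\ge p_0}\mathbf 1[|g|<e^{-p}].
$$

An index with $|g(k+t_l)|<e^{-p}$ is either bad for $\rho=e^{-p}$ or belongs to $\mathcal N(e^{-(1-b)p})$. Therefore

$$
\frac1N\sum_{l=1}^N\ln^+\frac{\epsilon}{|g(k+t_l)|}\le\sum_{p\ge p_0}\Big[M(k,e^{-p})+2e^{-(1-b)p}\Big]+\frac{\ln^+(1/|t_q|)}{(1-b)\,q}.
$$

As $N\to\infty$ we have $q\to\infty$, so the last term has upper limit at most $\beta_{\rm sim}/(1-b)$. By (a4), the sum over $p$ tends to zero as $p_0\to\infty$.

Finally, $\ln|g|=\ln\max(|g|,\epsilon)-\ln^+(\epsilon/|g|)$. By unique ergodicity, the orbit averages of the first term converge to a number at least $G(E)$. Letting $p_0\to\infty$, and then $b\to0$ along a sequence, proves (a2). ∎

### A2. Localized states: proof of Theorem 2

*Step 1: a reflection identity.* Let $f\in L^2$ be a nonzero solution of Eq. (2). Its zero set is invariant under the rotation up to a null set, so $f\neq0$ almost everywhere. Since $g_z$ is even, Eq. (2) shows that $f(\theta)f(\omega-\theta)$ is invariant too. By ergodicity,

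$$
f(\theta)f(\omega-\theta)=\text{const}\ne0. \tag{a6}
$$

Hence $1/f\in L^2$, and $1/g_z=f(\theta)/[\Lambda f(\theta+\omega)]$ is integrable. This is false for $z\in(-2d,2d)$, and also for $z=\pm4$ in 2D. Part (a) follows.

Now let $z\notin[-2d,2d]$. By (a6), $\ln|f|\in L^2$. Take the logarithm of the modulus in Eq. (2) and compare Fourier coefficients, using $a_z(-n)=a_z(n)$. We get $G(z)=\ln\lambda$ and

$$
\sum_{n\ne0}\frac{|\operatorname{Re}a_z(n)|^2}{\|n\cdot\alpha\|^2}<\infty. \tag{a7}
$$

This step holds for every $\alpha$.

*Step 2: the resonances are lacunary.* Choose $b>0$ with $|a_z(n)|\le Ce^{-2b|n|}$, and let

$$
\mathcal R=\{n\ne0:\|n\cdot\alpha\|<e^{-b|n|}\}.
$$

Since $\beta_{\rm lin}<\infty$, there is $B$ with $\|n\cdot\alpha\|\ge e^{-B|n|}$ for all $n\neq0$. Two distinct points $n,n'\in\mathcal R$ with lengths in $[R,2R)$ therefore satisfy $|n-n'|\ge(bR-\ln2)/B$. So each dyadic shell contains a bounded number of points of $\mathcal R$.

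It follows that $\mathcal R$ is a finite union of sequences whose lengths grow by a factor of at least $3$. Such sequences are Sidon sets. Every function $Y$ with Fourier support in $\mathcal R$ therefore obeys [19, Sec. 5.7]

$$
\|Y\|_p\le K\sqrt p\,\|Y\|_2,\qquad p\ge2, \tag{a8}
$$

with a constant $K\ge1$. Lacunarity was used in a related way by Herman [20] for additive equations on the circle.

Split $\ln g_z-\mathcal G=\varphi_1+\varphi_2$ and $h=h_1+h_2$, where the index $2$ denotes the modes in $\mathcal R$. The function $h_1$ is analytic.

*Step 3: sufficiency.* Under (S) we have $h_2\in L^2$, and (a8) gives $e^{h_2}\in L^2$. Also $h(\theta+\omega)-h(\theta)=\ln g_z-\mathcal G$. Together with (Q), this shows that Eq. (8) defines an $L^2$ solution of Eq. (2).

*Step 4: necessity.* Let $f$ be an eigenfunction, and let $\Phi$ be the unimodular phase of $fe^{-h_1}$. With $c=e^{\mathcal G}/\Lambda$, which has modulus one,

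$$
\Phi(\theta+N\omega)=c^Ne^{iS_N(\theta)}\Phi(\theta),\qquad S_N=\sum_{l=0}^{N-1}\operatorname{Im}\varphi_2(\theta+l\omega).
$$

Put $\delta=1/(4K^2)$. Translation is continuous in $L^2$. Hence $\|c^Ne^{iS_N}-1\|_2<\delta/4$ whenever $N\omega$ is close enough to $0$. For such $N$, the function $Y_t=S_N(\cdot+t)-S_N$ satisfies $\|e^{iY_t}-1\|_2<\delta/2$ for every $t\in\mathbb T^d$.

On the other hand, (a8) with $p=4$ gives

$$
\|e^{iY_t}-1\|_2\ge\|Y_t\|_2-\tfrac12\|Y_t\|_4^2\ge\|Y_t\|_2-\frac{\|Y_t\|_2^2}{2\delta}.
$$

So $\|Y_t\|_2$ never equals $\delta$. It is continuous in $t$ and vanishes at $t=0$, so it stays below $\delta$. Averaging its square over $t$ gives $2\|S_N\|_2^2\le\delta^2$.

The admissible times $N$ have bounded gaps, so $\|S_N\|_2$ is bounded over all $N$. Now

$$
\|S_N\|_2^2=\sum_{n\in\mathcal R}|\operatorname{Im}a_z(n)|^2\,\frac{\sin^2(\pi Nn\cdot\alpha)}{\sin^2(\pi n\cdot\alpha)}.
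$$

Averaging over $N$ and applying Fatou's lemma gives (a7) with $\operatorname{Im}$ in place of $\operatorname{Re}$. This proves (S).

The function $fe^{-h}$ is then a measurable eigenfunction of the rotation, with eigenvalue $c$. It must be a multiple of some $e^{i\nu\cdot\theta}$, which gives (Q) and Eq. (8).

*Step 5: decay rate.* The two sides of Eq. (9) are the radii of the largest tubes $|\operatorname{Im}\theta|<\rho$ in which $f$ and $h$, respectively, are analytic. If $h$ is analytic in a tube, so is $f$.

Conversely, if $f$ is analytic in a tube, it has no zeros there by (a6). Hence $f=e^{i\nu'\cdot\theta+\tilde h}$ with $\tilde h$ periodic and analytic. Equation (2) shows that $\tilde h$ and $h$ have the same nonconstant Fourier coefficients. The two radii are equal. ∎

### A3. Closed form in 2D: proof of Theorem 3

Let $\Omega=\{\operatorname{Re}z>0\}\setminus(0,4]$. By the lattice symmetries and the identity $a_{-z}(n)=(-1)^{n_1+n_2}a_z(n)$, we may take $z\in\Omega$ and $n=(m,m')$ with $m\ge m'\ge0$. Then $r=m'/m$.

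**Lemma.** *As $m\to\infty$, uniformly in $r\in[0,1]$ and locally uniformly in $z\in\Omega$,*

$$
a_z(n)=(-1)^{m+m'+1}\,m^{-3/2}A_0\,e^{-mu-m'v}\,[1+O(1/m)],\qquad A_0^2=\frac{\sinh u}{\pi D}. \tag{a9}
$$

*Proof.* Integrating over $\theta_1$ gives $a_z(n)=(-1)^{m+m'+1}I/m$, where

$$
I=\frac1{2\pi}\int_{-\pi}^{\pi}\zeta(z-2\cos\theta)^me^{-im'\theta}\,d\theta=\frac1\pi\int_{-1}^1\frac{\zeta(z-2t)^m\,T_{m'}(t)}{\sqrt{1-t^2}}\,dt. \tag{a10}
$$

Here $T_{m'}$ is the Chebyshev polynomial. We first bound $W=Ie^{mu+m'v}$ everywhere, then expand it for real $z$, and finally continue the expansion.

*Step 1: the saddle point.* The number $c=\cosh u$ is a root of

$$
Q(c)=(z/2-c)^2-1-r^2(c^2-1).
$$

It equals $(z-D)/[2(1-r^2)]$ for $r<1$, and $z/4$ for $r=1$. It follows that

$$
\cosh u+\cosh v=z/2,\qquad \sinh v=r\sinh u,\qquad \cosh v+r^2\cosh u=D/2. \tag{a11}
$$

If $c$ is real, the equation $Q(c)=0$ forces $z$ to be real. If $c\in[-1,1]$, it forces $z\in[-4,4]$. Continuing $D$ as an odd function of $z$, we see that $e^u$ and $e^v$ are analytic outside the cross

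$$
[-4,4]\cup i[-\eta_r,\eta_r],\qquad \eta_r=2(1-r^2)/r.
$$

For $r=0$ the cross contains the whole imaginary axis.

At infinity, $I=O(|z|^{-m-m'})$ and $e^u,e^v=O(|z|)$. So for fixed $n$ the function $W$ is bounded and analytic outside the cross. Its modulus is invariant under $z\to-z$ and $z\to\bar z$.

*Step 2: a uniform bound.* For $z\in(0,4)$ we have $Q(-1)>0>Q(1)$, so the smaller root $c$ lies in $(-1,1)$. There $|e^u|=|e^v|=1$, and hence $|W|\le1$. By continuity, this also shows that $\tau_z(e)\to0$ as $z$ approaches the band.

Next let $z=i\eta$ with $0<\eta<\eta_r$, approached from the right. Define $\mu>0$ by $\mu(\mu+\eta/2)=1$. Deform the segment $[-1,1]$ in (a10) into the circular arc

$$
t=\pm\sqrt{1-\sigma(\sigma+\eta/2)}-i\sigma,\qquad 0\le\sigma\le\mu.
$$

The function $\ell(t)=-\ln|\zeta(2t)|$ is determined by the ellipse equation

$$
\frac{(\operatorname{Re}t)^2}{\cosh^2\ell}+\frac{(\operatorname{Im}t)^2}{\sinh^2\ell}=1.
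$$

Substitution shows that, on the arc,

$$
\sinh^2\ell(t)=\mu\sigma,\qquad \sinh^2\ell(z/2-t)=(\sigma+\eta/2)/\mu.
$$

Since $|T_{m'}|\le e^{m'\ell}$, the numerator in (a10) has modulus at most $e^{F}$, where $F=m'\ell(t)-m\,\ell(z/2-t)$. Differentiation gives

$$
\frac{dF}{d\sigma}=\frac1{2\sqrt{\sigma+1/\mu}}\left(\frac{m'}{\sqrt\sigma}-\frac m{\sqrt{\sigma+\eta/2}}\right).
$$

The maximum is at $\sigma=r^2\eta/[2(1-r^2)]$. On the right half of the arc this is the point $t=\cosh v$, where $z/2-t=\cosh u$.

For $r>0$ we have $\operatorname{Im}\cosh u>0$. Hence $\operatorname{Im}\sinh v=r\operatorname{Im}\sinh u>0$, while $\operatorname{Im}\cosh v<0$. This forces $\operatorname{Re}v<0$, so $\ell(\cosh v)=-\operatorname{Re}v$. For $r=0$ we have $v=0$. In both cases $\max F=-\operatorname{Re}(mu+m'v)$.

The integral of $|1-t^2|^{-1/2}$ along the arc is bounded by an absolute constant. The maximum principle now gives $|W|\le C$ outside the cross, with $C$ independent of $n$.

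*Step 3: real energies.* For $z\in[5,6]$ we have $u>0$ and $v\ge0$. In the first integral of (a10), replace $i\theta$ by $s=v+i\theta$. The integrand becomes $e^{-m\Psi(s)}$, with

$$
\Psi(s)=\operatorname{arccosh}(z/2-\cosh s)+rs.
$$

The function $\zeta(z-y)$ has positive Taylor coefficients in $y$, which converge for $|y|<z-2$, and $2\cosh v<z-2$. The contour shift is therefore allowed, and the modulus of the integrand is largest only at $\theta=0$.

By (a11), $\Psi'(v)=0$ and $\Psi''(v)=-D/(2\sinh u)$. Laplace's method gives, for every $J$ and uniformly in $z\in[5,6]$ and $r\in[0,1]$,

$$
R_J:=\sqrt m\,W-\sum_{j<J}A_j(z,r)\,m^{-j}=O(m^{-J}).
$$

Each ratio $A_j/A_0$ is a polynomial in $e^{\pm u}$, $e^{\pm v}$, $1/\sinh u$ and $1/D$. So all the $A_j$ continue analytically to the simply connected domain $\Omega$, and they are continuous in $(z,r)$.

*Step 4: continuation.* By Step 2, $R_J=O(\sqrt m)$ on compact subsets of $\Omega$. On any such subset the two-constants theorem [21] gives

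$$
R_J=O\big(m^{1/2-\delta(J+1/2)}\big),
$$

where $\delta>0$ does not depend on $J$. Taking $J$ large proves (a9). ∎

The Lemma gives $|a_z(n)|\asymp|n|^{-3/2}e^{-\tau_z(n)}$ for large $|n|$. Since $\tau_z$ is continuous and homogeneous, Eq. (12) follows from Eq. (9). For $\beta_{\rm lin}<\infty$, Theorem 2 then gives the criterion (11).

Suppose finally that $\beta_{\rm lin}=\infty$. The series (11) diverges, so we must show that $z$ is not an eigenvalue. We do this by contradicting (a7).

First, $\operatorname{Re}A_0\ne0$. For real $z>4$ this is clear. For $\operatorname{Im}z>0$, the number $\cosh u$ is never real and has positive imaginary part at large $z$. Hence $0<\arg\sinh u<\pi$. Also $0\le\arg D<\pi/2$, so $A_0^2$ is not a negative real number. The case $\operatorname{Im}z<0$ follows by conjugation. By compactness, $|\operatorname{Re}A_0|$ is bounded below uniformly in $r$.

Let $\chi$ be the argument of $(-1)^{m+m'}e^{-mu-m'v}$. The identity

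$$
\operatorname{Re}A_0=2\cos\chi\,\operatorname{Re}(A_0e^{i\chi})-\operatorname{Re}(A_0e^{2i\chi})
$$

shows that $|\operatorname{Re}(A_0e^{ij\chi})|\ge|\operatorname{Re}A_0|/3$ for $j=1$ or $j=2$. Applying (a9) to $n$ and $2n$, we obtain

$$
\max_{j=1,2}|\operatorname{Re}a_z(jn)|\ge e^{-C|n|}
$$

for all large $|n|$. Since $\|jn\cdot\alpha\|\le2\|n\cdot\alpha\|$ and $\beta_{\rm lin}=\infty$, the terms of (a7) are unbounded. So $z$ is not an eigenvalue. ∎

## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan, Phys. Rev. Lett. **42**, 673 (1979).

[3] S. Aubry and G. André, Ann. Isr. Phys. Soc. **3**, 133 (1980).

[4] S. Ganeshan, J. H. Pixley, and S. Das Sarma, Phys. Rev. Lett. **114**, 146601 (2015).

[5] A. Avila, J. You, and Q. Zhou, Duke Math. J. **166**, 2697 (2017).

[6] S. Jitomirskaya and W. Liu, Commun. Pure Appl. Math. **70**, 1025 (2017).

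[7] J. Bellissard, R. Lima, and E. Scoppola, Commun. Math. Phys. **88**, 465 (1983); A. L. Figotin and L. A. Pastur, *ibid.* **95**, 401 (1984).

[8] J.-H. Zhang, S.-Z. Li, and Z. Li, arXiv:2611.19152.

[9] A. Y. Gordon and A. Nemirovski, Int. Math. Res. Not. **2017**, 2948 (2017).

[10] P. Sarnak, Commun. Math. Phys. **84**, 377 (1982).

[11] F. P. Boca, Duke Math. J. **101**, 515 (2000).

[12] Z. Wang, J. You, and Q. Zhou, J. Funct. Anal. **287**, 110614 (2024).

[13] D. I. Borisov and A. A. Fedotov, Dokl. Ross. Akad. Nauk Mat. Inform. Protsessy Upr. **501**, 16 (2021); Russ. J. Math. Phys. **31**, 389 (2024).

[14] Z. Xu, X. Xia, and S. Chen, arXiv:2106.11837.

[15] S. Longhi, Phys. Rev. Lett. **122**, 237601 (2019).

[16] *Breakdown of the correspondence between the real-complex and delocalization-localization transitions in non-Hermitian quasicrystals*, arXiv:2208.08733.

[17] A. Ya. Gordon, Usp. Mat. Nauk **31**(4), 257 (1976).

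[18] D. Y. Kleinbock and G. A. Margulis, Ann. Math. **148**, 339 (1998).

[19] W. Rudin, *Fourier Analysis on Groups* (Interscience, New York, 1962).

[20] M. R. Herman, Ergod. Theory Dyn. Syst. **24**, 1277 (2004).

[21] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995), Sec. 4.3.
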